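\documentclass[preprint]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{defi}{Definition}[section]
\newtheorem{teo}[defi]{Theorem}
\newtheorem{cor}[defi]{Corollary}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{rem}[defi]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\db}[1]{[\![#1]\!]}

\begin{document}

\begin{frontmatter}

\title{Splitting automorphisms of composite order and insoluble pro-$p$ groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An automorphism $\varphi$ of order $n$ of a group $G$ is splitting if $x\varphi(x)\cdots\varphi^{n-1}(x)=1$ for every $x\in G$. When $n$ is prime, a finite $d$-generator $p$-group with such an automorphism has nilpotency class bounded in terms of $d$ and $n$. Our main theorem is that for every composite $n$ other than $4$, $6$ and $9$, even the derived length has no such bound: there is an insoluble finitely generated pro-$p$ group with a splitting automorphism of order $n$. For most prime powers $n$ the group may be chosen torsion-free. We also show that every finitely generated pro-$p$ group built from finitely many layers that are abelian or of finite exponent is a section of a finitely generated torsion-free pro-$p$ group with a splitting automorphism.
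\end{abstract}

\end{frontmatter}

\section{Introduction}

Let $G$ be a finite $p$-group and $\varphi$ an automorphism of $G$ of order $n$. One says that $\varphi$ is \emph{splitting} if
$$x\,\varphi(x)\cdots\varphi^{n-1}(x)=1\qquad\text{for all }x\in G,$$
that is, if the whole coset $G\varphi$ of $G\rtimes\langle\varphi\rangle$ consists of solutions of $y^n=1$. Such automorphisms arise in the study of $p$-groups with a partition \cite{Kh12}. By the Baire category theorem, the same identity holds on an open subgroup of any torsion profinite group, which explains its role in the theory of those groups (see \cite{Wil,ZelC} and the recent preprint \cite{FinExp}).

The case of prime order is well understood. If $n\neq p$ then $\varphi$ has no non-trivial fixed points, and the class of $G$ is bounded in terms of $n$ by Higman's theorem \cite{Hig}. If $n=p$, Khukhro's theorem \cite{Kh86} bounds the class in terms of $p$ and the number of generators of $G$ (see also \cite{Kh93}).

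For composite orders the class is unbounded, and the natural substitute is the derived length. \emph{Is the derived length of a finite $d$-generator $p$-group with a splitting automorphism of order $n$ bounded in terms of $d$ and $n$, in particular when $n$ is a power of $p$?} This question belongs to the circle of problems around the work of Khukhro and Zelmanov. We have not traced a first printed statement of it, and the only composite order for which we know of earlier work in this direction is $n=4$, studied by Jabara \cite{Jab}. There are reasons to expect a bound. Kreknin's theorem \cite{Kre} provides one for Lie algebras of characteristic $0$, and a compact $p$-adic analytic group whose torsion elements have positive measure is virtually soluble \cite{KOTVW}. Our main theorem gives a negative answer:

\begin{teo}\label{teo:intro}
Let $n$ be a composite number other than $4$, $6$ and $9$. There are a prime $p$ dividing $n$ and an insoluble pro-$p$ group, generated by $2n$ elements, with a splitting automorphism of order $n$. Hence the finite $2n$-generator $p$-groups with a splitting automorphism of order $n$ have unbounded derived length.

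If $n=p^k$, where $k\geqslant 3$ for $p\geqslant5$ and $k\geqslant4$ for $p\leqslant3$, then there is a torsion-free insoluble finitely generated pro-$p$ group with a splitting automorphism of order $n$.
\end{teo}

Prime orders must be excluded, by the results quoted above. Our method does not decide the orders $4$, $6$ and $9$, and we make no claim about them.

The theorem comes from two constructions. Each extends a group with a splitting automorphism to a larger one, at the price of increasing the order of the automorphism. The first adds a layer of finite exponent, and the second adds an abelian layer and removes all torsion. Alternating them, we find that arbitrary finite towers of such layers occur as sections (Theorem \ref{teo:sections}). We also obtain insoluble $2$-generator pro-$p$ groups whose torsion elements have measure as close to $1$ as we please (Corollary \ref{cor:measure}).

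The constructions are elementary. The one deep ingredient is Razmyslov's theorem on groups of finite exponent. The idea of using it to produce finitely generated residually finite groups that satisfy a law without being virtually soluble is due to de Cornulier and Mann \cite{CM}, whose work is the closest to ours. Our second construction is a twisted form of the Magnus embedding \cite{Mag}.

For background on pro-$p$ groups and their completed group algebras see \cite{RZ}. For groups of finite exponent see \cite{VL}.

\section{Preliminaries}

Throughout, $p$ is a prime. Subgroups of profinite groups are closed, homomorphisms are continuous, and generation is meant topologically. Modules are left modules.

\subsection{Splitting automorphisms}

\begin{defi}
Let $\varphi$ be an automorphism of a group $G$ and let $n\geqslant1$. For $x\in G$ write $\nu_n(x)=x\,\varphi(x)\cdots\varphi^{n-1}(x)$. We say that $\varphi$ is \emph{$n$-splitting} if $\nu_n(x)=1$ for every $x\in G$.
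\end{defi}

Thus a splitting automorphism of order $n$ is an $n$-splitting automorphism whose order is exactly $n$.

\begin{lem}\label{lem:basic}
Let $\varphi$ be an automorphism of $G$.
\begin{enumerate}
\item If $t$ is an element of a group containing $G$ such that $txt^{-1}=\varphi(x)$ for all $x\in G$, then $(xt)^n=\nu_n(x)t^n$.
\item If $\varphi$ is $n$-splitting, then $\varphi^n=1$.
\item If $\varphi^m=1$, then $\nu_{mk}(x)=\nu_m(x)^k$.
\end{enumerate}
\end{lem}

\begin{proof}
Items 1 and 3 are immediate from the definition. Item 2 follows from the identity $\varphi(\nu_n(x))=x^{-1}\nu_n(x)\varphi^n(x)$.
\end{proof}

For $n\geqslant2$, denote by $M_n$ the additive group of the ring
$$\Z_p[X]/(1+X+\cdots+X^{n-1}),$$
equipped with the automorphism given by multiplication by $X$. It is a free $\Z_p$-module of rank $n-1$, generated by the orbit of $1$. The automorphism is $n$-splitting. Its order is exactly $n$, since the ring has a homomorphism sending $X$ to a primitive $n$th root of unity.

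\begin{lem}\label{lem:finite}
Let $n\geqslant2$ and let $G$ be a $d$-generator pro-$p$ group with an $n$-splitting automorphism.
\begin{enumerate}
\item The group $G\times M_n$ is generated by $d+n-1$ elements and has a splitting automorphism of order $n$. It is torsion-free if $G$ is.
\item If $G$ is insoluble, then $G\times M_n$ has finite quotients of arbitrarily large derived length, each with a splitting automorphism of order $n$.
\end{enumerate}
\end{lem}

\begin{proof}
For Item 1, use the product of the two automorphisms.

For Item 2, recall that the open characteristic subgroups $U$ of the finitely generated pro-$p$ group $G\times M_n$ form a basis of neighbourhoods of $1$. The automorphism induced on $(G\times M_n)/U$ is $n$-splitting, and has order $n$ once $U$ is small enough. If these quotients had derived length at most $l$, then so would their inverse limit.
\end{proof}

\subsection{Free pro-$p$ groups and groups of finite exponent}

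If $R$ is a pro-$p$ group, we denote by $R^e$ the subgroup generated by the $e$th powers of its elements. We require the following two results.

\begin{lem}[{\cite[\S 8.6]{RZ}}]\label{lem:rank}
A non-trivial normal subgroup of infinite index in a non-abelian free pro-$p$ group is a free pro-$p$ group of infinite rank.
\end{lem}

\begin{teo}[Razmyslov \cite{Raz71,Raz78}]\label{teo:raz}
Let $e\geqslant4$ be a prime power. There are finite groups of exponent dividing $e$ with arbitrarily large derived length.
\end{teo}

The case $e=5$ was first proved by Bachmuth, Mochizuki and Walkup \cite{BMW}.

\subsection{Wreath products}

For finite groups $A$ and $Q$, we regard $A\wr Q=A^Q\rtimes Q$ as the group of permutations of $A\times Q$ of the form $(a,q)\mapsto(f(q)a,uq)$, where $f\in A^Q$ and $u\in Q$. We will use the embedding of Krasner and Kaloujnine \cite{KK} for homomorphisms that need not be surjective.

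\begin{lem}\label{lem:wreath}
Let $\theta:H\to Q$ be a homomorphism of finite groups with kernel $A$. There is an injective homomorphism $\iota:H\to A\wr Q$ whose composition with the projection onto $Q$ is $\theta$.
\end{lem}

\begin{proof}
Put $X=\theta(H)$. Choose a set $T$ of representatives of the cosets $Xq$ in $Q$, and a map $s:X\to H$ with $\theta s=\mathrm{id}_X$. The group $H$ acts faithfully on $H\times T$ by left multiplication on the first factor. Transport this action to $A\times Q$ along the bijection $(a,x\tau)\mapsto(s(x)a,\tau)$. Then $h$ acts by
$$(a,x\tau)\mapsto\big(c(h,x)a,\ \theta(h)x\tau\big),\qquad c(h,x)=s(\theta(h)x)^{-1}h\,s(x)\in A.$$
This permutation is an element of $A\wr Q$ lying over $\theta(h)$.
\end{proof}

\section{Extensions of finite exponent}

In this section and the next, $G$ is a pro-$p$ group with an $m$-splitting automorphism $\varphi$, and $x_1,\ldots,x_r$ (with $r\geqslant1$) are elements whose $\varphi$-orbits generate $G$. Both constructions depend on this choice of elements.

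Let $F$ be the free pro-$p$ group on the elements $y_{i,j}$, where $1\leqslant i\leqslant r$ and $j\in\Z/m$. Let $\psi$ be the automorphism of $F$ given by $y_{i,j}\mapsto y_{i,j+1}$. Since $\varphi^m=1$, there is a surjective homomorphism
$$\pi:F\to G,\qquad y_{i,j}\mapsto\varphi^j(x_i),$$
and it satisfies $\pi\psi=\varphi\pi$. Denote its kernel by $R$.

\begin{defi}
If $e$ is a power of $p$, define $G[e]=F/R^e$.
\end{defi}

The subgroup $R^e$ is normal in $F$ and $\psi$-invariant. So $G[e]$ is an $rm$-generator pro-$p$ group on which $\psi$ acts.

\begin{prop}\label{prop:exp}
\begin{enumerate}
\item The automorphism of $G[e]$ induced by $\psi$ is $me$-splitting.
\item If $G$ is infinite and $e\geqslant4$, then $G[e]$ is insoluble.
\end{enumerate}
\end{prop}

\begin{proof}
\begin{enumerate}
\item For $w\in F$ we have $\pi(\nu_m(w))=\nu_m(\pi(w))=1$, so that $\nu_m(w)\in R$. Since $\psi^m=1$, Lemma \ref{lem:basic} gives $\nu_{me}(w)=\nu_m(w)^e\in R^e$.

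\item A group with a $1$-splitting automorphism is trivial, so $m\geqslant2$ and $F$ is non-abelian. The subgroup $R$ has infinite index, and it contains the non-trivial element
$$\nu_m(y_{1,0})=y_{1,0}y_{1,1}\cdots y_{1,m-1}.$$
By Lemma \ref{lem:rank}, $R$ is free pro-$p$ of infinite rank. Hence every finite group of exponent dividing $e$ is a quotient of $R/R^e$. By Theorem \ref{teo:raz}, the subgroup $R/R^e$ of $G[e]$ is insoluble.\qedhere
\end{enumerate}
\end{proof}

\section{Torsion-free extensions}

The usual way to remove the torsion from $F/R$ is to pass to $F/[R,R]$. This does not suit our purpose, because the image of $\nu_m(y_{1,0})$ would have infinite order. We instead enlarge the order of the automorphism by a factor of $p$, and make its $m$th power act on the new layer as a primitive $p$th root of unity.

Put $n=pm$. Let $\Gamma=G\rtimes\langle t\rangle$, where $t$ has order $n$ and $txt^{-1}=\varphi(x)$. The element $z=t^m$ is central in $\Gamma$ and has order $p$. Define
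$$S=\Z_p\db{\Gamma}/(1+z+\cdots+z^{p-1}),$$
and let $V$ be the free $S$-module with basis $v_1,\ldots,v_r$.

As a $\Z_p\db{G}$-module, $V$ has generators $t^jv_i$ (for $j\in\Z/n$) and defining relations
\begin{equation}\label{eq:rel}
t^jv_i+t^{j+m}v_i+\cdots+t^{j+(p-1)m}v_i=0.
\end{equation}
Hence $V$ is a free $\Z_p\db{G}$-module with basis
$$\{t^jv_i\,:\,1\leqslant i\leqslant r,\ 0\leqslant j<n-m\}.$$

We write the elements of $V\rtimes\Gamma$ as pairs, with $(v,g)(v',g')=(v+gv',gg')$. The subgroup $V\rtimes G$ is a pro-$p$ group normalized by $t$.

\begin{defi}
Define $G^\sharp$ to be the subgroup of $V\rtimes G$ generated by the elements
$$t^j(v_i,x_i)t^{-j}=(t^jv_i,\varphi^j(x_i)),\qquad 1\leqslant i\leqslant r,\quad j\in\Z/n.$$
\end{defi}

The group $G^\sharp$ is finitely generated and normalized by $t$. The projection $G^\sharp\to G$ is surjective, with abelian kernel.

\begin{lem}\label{lem:twist}
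Conjugation by $t$ is a $pm$-splitting automorphism of $V\rtimes G$, and hence of $G^\sharp$.
\end{lem}

\begin{proof}
Let $(v,x)\in V\rtimes G$ and put $y=xt$. By Lemma \ref{lem:basic} we have $y^m=\nu_m(x)t^m=z$. It follows that $y^n=1$ and that
$$1+y+\cdots+y^{n-1}=(1+y+\cdots+y^{m-1})(1+z+\cdots+z^{p-1}),$$
which is $0$ in $S$. Therefore
$$\big((v,x)t\big)^n=(v,y)^n=\big((1+y+\cdots+y^{n-1})v,\ y^n\big)=1.$$
Since $t^n=1$, the result follows from Item 1 of Lemma \ref{lem:basic}.
\end{proof}

The relations \eqref{eq:rel} destroy the boundary map of the Magnus embedding over $\Z_p$. The next lemma says that it survives modulo $p$, which is all we need.

\begin{lem}\label{lem:boundary}
There is a homomorphism of $\Z_p\db{G}$-modules $\partial:V\to\F_p\db{G}$, with image in the augmentation ideal, such that $\partial(v)=x-1$ for every $(v,x)\in G^\sharp$.
\end{lem}

\begin{proof}
Set $\partial(t^jv_i)=\varphi^j(x_i)-1$. Since $\varphi^m=1$, the left hand side of \eqref{eq:rel} is sent to $p(\varphi^j(x_i)-1)=0$. So $\partial$ is well-defined, and its image lies in the augmentation ideal.

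The map $(v,x)\mapsto(\partial(v),x)$ is a homomorphism $V\rtimes G\to\F_p\db{G}\rtimes G$. The pairs $(x-1,x)$ form a subgroup of the target, because $(x-1)+x(x'-1)=xx'-1$. This subgroup contains the images of the generators of $G^\sharp$, and hence the image of $G^\sharp$.
\end{proof}

\begin{prop}\label{prop:tf}
The group $G^\sharp$ is torsion-free.
\end{prop}

\begin{proof}
Suppose not. Then $G^\sharp$ contains an element $(v,b)$ of order $p$. As $V$ is torsion-free, $b\neq1$. So $b$ has order $p$, and
$$(1+b+\cdots+b^{p-1})v=0.$$

We claim that $v\in(b-1)V$. Write $V=\Z_p\db{G}^s$. For each open normal subgroup $U$ of $G$ with $b\notin U$, the module $\Z_p[G/U]^s$ is free over $\Z_p\langle b\rangle$. In such a module the kernel of $1+b+\cdots+b^{p-1}$ is the image of $b-1$. Hence $v$ is congruent to an element of $(b-1)V$ modulo the kernel of $V\to\Z_p[G/U]^s$. These kernels become arbitrarily small, and $(b-1)V$ is compact, so the claim follows.

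Write $v=(b-1)\xi$. By Lemma \ref{lem:boundary},
$$b-1=\partial(v)=(b-1)\partial(\xi),$$
so that $(b-1)(1-\partial(\xi))=0$ in $\F_p\db{G}$. The element $\partial(\xi)$ lies in the augmentation ideal, which is the radical of the local ring $\F_p\db{G}$. Thus $1-\partial(\xi)$ is a unit and $b=1$, a contradiction.
\end{proof}

\section{Sections of groups with a splitting automorphism}

We now show that the two constructions are universal for layers of their respective kinds.

\begin{defi}
Let $x_1,\ldots,x_d$ be elements of a pro-$p$ group and let $h_1,\ldots,h_d$ be elements of another. We say that the $x_i$ \emph{cover} the $h_i$ if there is a homomorphism, defined on the subgroup generated by the $x_i$, that sends $x_i$ to $h_i$ for each $i$.
\end{defi}

\begin{lem}\label{lem:cover}
Let $H$ be a pro-$p$ group generated by $h_1,\ldots,h_d$ and let $A$ be a normal subgroup of $H$. Let $G$, $\varphi$ and $x_1,\ldots,x_r$ be as above, with $r\geqslant d$. Suppose that $x_1,\ldots,x_d$ cover $h_1A,\ldots,h_dA$.
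\begin{enumerate}
\item If $A$ has exponent dividing the power $e$ of $p$, then the images of $y_{1,0},\ldots,y_{d,0}$ in $G[e]$ cover $h_1,\ldots,h_d$.
\item If $A$ is abelian, then the elements $(v_1,x_1),\ldots,(v_d,x_d)$ of $G^\sharp$ cover $h_1,\ldots,h_d$.
\end{enumerate}
\end{lem}

\begin{proof}
The hypotheses pass to the finite quotients of $H$. Homomorphisms to these quotients with the prescribed values on generators are automatically compatible, so we may suppose that $H$ is finite.

Let $X$ be the subgroup of $G$ generated by $x_1,\ldots,x_d$ and let $\rho:X\to H/A$ be the given homomorphism. Choose an open normal subgroup $U$ of $G$ with $X\cap U\leqslant\ker\rho$, and put $Q=G/U$. Let $H_1$ be the subgroup of $H\times Q$ generated by the pairs $(h_i,x_iU)$. By the choice of $U$, the kernel $A_1$ of the projection $H_1\to Q$ is contained in $A\times1$.

The elements $(h_i,x_iU)$ cover the $h_i$, so it is enough to cover the former. By Lemma \ref{lem:wreath}, we may regard $H_1$ as a subgroup of the finite $p$-group $A_1\wr Q$, with
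$$(h_i,x_iU)=(a_i,x_iU)\qquad\text{for some }a_i\in A_1^Q.$$

\begin{enumerate}
\item Define a homomorphism $F\to A_1\wr Q$ as follows. Send $y_{i,0}$ to $(a_i,x_iU)$ for $i\leqslant d$, and send every other generator $y$ to $(1,\pi(y)U)$. The composition with the projection onto $Q$ is $\pi$ followed by $G\to Q$. So $R$ is mapped into $A_1^Q$, whose exponent divides $e$. The homomorphism therefore factors through $G[e]$, and it has the required values.

\item The group $A_1^Q$ is now a finite $\Z_p\db{G}$-module, on which $G$ acts through $Q$. The elements $v_1,\ldots,v_d$ are part of a basis of the free $\Z_p\db{G}$-module $V$. So there is a module homomorphism $V\to A_1^Q$ sending $v_i$ to $a_i$ for $i\leqslant d$. Together with $G\to Q$, it gives a homomorphism $V\rtimes G\to A_1\wr Q$ sending $(v_i,x_i)$ to $(a_i,x_iU)$.\qedhere
\end{enumerate}
\end{proof}

\begin{teo}\label{teo:sections}
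Let $H$ be a finitely generated pro-$p$ group with a finite series of normal subgroups. Suppose that $a$ of the factors are abelian and that the remaining factors have finite exponents $e_1,\ldots,e_b$. Then $H$ is a quotient of a subgroup of a finitely generated torsion-free pro-$p$ group with a splitting automorphism of order $p^{a+1}e_1\cdots e_b$.
\end{teo}

\begin{proof}
Let $H=H_0\geqslant H_1\geqslant\cdots\geqslant H_k=1$ be the series, and let $h_1,\ldots,h_d$ generate $H$. We construct by induction a finitely generated pro-$p$ group $G_s$ with an $m_s$-splitting automorphism, together with elements of $G_s$ that cover $h_1H_s,\ldots,h_dH_s$.

Take $G_0=1$ and $m_0=1$. Given $G_s$, extend the covering elements to a finite generating list.
\begin{itemize}
\item If $H_s/H_{s+1}$ is one of the $a$ abelian factors, put $G_{s+1}=G_s^\sharp$ and $m_{s+1}=pm_s$.
\item If it is the factor of exponent $e_j$, put $G_{s+1}=G_s[e_j]$ and $m_{s+1}=e_jm_s$.
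\end{itemize}
The new automorphism is $m_{s+1}$-splitting by Lemma \ref{lem:twist} or Proposition \ref{prop:exp}. The new covering elements are provided by Lemma \ref{lem:cover}.

Thus $H$ is a section of $G_k$, and $m_k=p^ae_1\cdots e_b$. The group $G_k^\sharp$ maps onto $G_k$, is torsion-free by Proposition \ref{prop:tf}, and has a $pm_k$-splitting automorphism. By Lemma \ref{lem:finite}, the group $G_k^\sharp\times M_{pm_k}$ has the required properties.
\end{proof}

\section{Splitting automorphisms of composite order}

We can now prove Theorem \ref{teo:intro}, in a slightly more precise form.

\begin{teo}\label{teo:main}
Let $e\geqslant4$ be a power of the prime $p$, and let $n$ be a multiple of $e$ with $n\neq e$.
\begin{enumerate}
\item There is an insoluble pro-$p$ group, generated by $2n$ elements, with a splitting automorphism of order $n$. It has finite quotients of arbitrarily large derived length with splitting automorphisms of order $n$.
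\item There is an insoluble torsion-free finitely generated pro-$p$ group with a splitting automorphism of order $pn$.
\end{enumerate}
\end{teo}

\begin{proof}
Put $m=n/e\geqslant2$. The group $M_m$ is infinite, has an $m$-splitting automorphism, and is generated by a single orbit. By Proposition \ref{prop:exp}, $G=M_m[e]$ is an insoluble $m$-generator pro-$p$ group with an $n$-splitting automorphism. Since $m+n-1\leqslant2n$, Item 1 follows from Lemma \ref{lem:finite}.

The group $G^\sharp$ maps onto $G$ and so is insoluble. It is torsion-free by Proposition \ref{prop:tf}, and has a $pn$-splitting automorphism by Lemma \ref{lem:twist}. Item 2 follows on applying Lemma \ref{lem:finite} to $G^\sharp$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:intro}]
Let $n$ be composite and different from $4$, $6$ and $9$. If $n$ has a prime factor at least $5$, let $e$ be that prime. Otherwise $n=2^a3^b$ with $a\geqslant2$ or $b\geqslant2$, and we take $e=4$ or $e=9$ accordingly. In each case $e$ is a proper divisor of $n$, so Item 1 of Theorem \ref{teo:main} applies.

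If $n=p^k$ is as in the last sentence of Theorem \ref{teo:intro}, then $p^{k-1}$ is composite and different from $4$ and $9$. So Item 2 of Theorem \ref{teo:main} applies with $p^{k-1}$ in place of $n$.
\end{proof}

The smallest case is easy to describe. Let $F$ be the free pro-$2$ group on $y_0,y_1$, and let $R$ be the kernel of the homomorphism $F\to\Z_2$ sending $y_0$ to $1$ and $y_1$ to $-1$. Then $F/R^4$ is insoluble, while the automorphism $\psi$ exchanging the generators satisfies $(x\psi(x))^4=1$ for all $x\in F/R^4$.

\begin{cor}\label{cor:measure}
Let $p$ be a prime and $\varepsilon>0$. There are a power $q$ of $p$ and a $2$-generator pro-$p$ group, which is not virtually soluble, in which the solutions of $x^q=1$ have normalized Haar measure greater than $1-\varepsilon$.
\end{cor}

\begin{proof}
Choose powers $e\geqslant4$ and $m>\max(1,1/\varepsilon)$ of $p$, and let $\zeta$ be a primitive $m$th root of unity. Multiplication by $\zeta$ is an $m$-splitting automorphism of the infinite pro-$p$ group $G=\Z_p[\zeta]$, which is generated by the orbit of $x_1=1$. Form $G[e]=F/R^e$ and put $K=G[e]\rtimes\langle t\rangle$, where $t$ has order $m$ and acts as $\psi$.

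The pro-$p$ group $K$ is generated by $t$ and the image of $y_{1,0}$. It is insoluble by Proposition \ref{prop:exp}. It is therefore not virtually soluble, since finite $p$-groups are soluble.

Let $x\in G[e]$ and $0<j<m$. We have $\sum_{i=0}^{m-1}\zeta^{ij}=0$, so $(xt^j)^m$ has trivial image in $G\rtimes\langle t\rangle$. Hence $(xt^j)^m\in R/R^e$ and $(xt^j)^{me}=1$. The elements $xt^j$ form a set of measure $1-1/m$, so we may take $q=me$.
\end{proof}

\begin{rem}
The question of the introduction cannot be repaired by allowing a single layer of finite exponent at the top or at the bottom. Let $G$ be one of the torsion-free groups of Theorem \ref{teo:main}. No term of the derived series of $G$ has finite exponent, because these terms are non-trivial and torsion-free. For each $l\geqslant1$ the subgroup $G^l$ is open, by Zelmanov's solution of the restricted Burnside problem (see \cite{VL}), and so $G^l$ is insoluble.

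It remains possible that every finitely generated pro-$p$ group with a splitting automorphism has a finite series whose factors are abelian or of finite exponent. We do not prove this. Theorem \ref{teo:sections} shows that such a statement would be best possible, since every finitely generated pro-$p$ group with a series of this kind occurs as a section.
\end{rem}

\end{document}
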